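# Which spaces are smashing spectra? A converse to $\omega_1$-coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Zou proved that the frame of smashing ideals of a rigid category is $\omega_1$-coherent. We prove a converse for the space of points. After adding one closed point, the space of points of any $\omega_1$-coherent frame is the smashing spectrum of a zero-dimensional local commutative ring. We deduce a complete characterization of the smashing spectra of rigid categories among spaces with a focal point. In the compactly generated case we also show that the frames themselves obey a further restriction.

## 1. Introduction

The smashing ideals of a presentably symmetric monoidal stable $\infty$-category $\mathcal T$ form a frame $\operatorname{Sm}(\mathcal T)$ [BKS, A1]. Its space of points is the *smashing spectrum* $\operatorname{Spc}^s(\mathcal T)$. For a ring $R$ we write $\operatorname{Sm}(R)$ and $\operatorname{Spc}^s(R)$ for these invariants of the derived category $D(R)$. "Rigid" is meant in the sense of Gaitsgory–Rozenblyum, and includes all rigidly-compactly generated categories.

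A frame is *$\omega_1$-coherent* if its $\omega_1$-compact elements generate it under joins and are closed under finite meets, including the empty meet. Call a space *$\omega_1$-spectral* if it is the space of points of such a frame. All spectral spaces and all second countable sober spaces are $\omega_1$-spectral.

### Previously known results

- Liang and Zou [LZ, Theorem 4] proved that $\operatorname{Sm}(\mathcal T)$ is $\omega_1$-coherent for rigid $\mathcal T$. So $\operatorname{Spc}^s(\mathcal T)$ is $\omega_1$-spectral. They left open whether the frame is coherent.
- Barthel and Heard [BH] then showed that $\operatorname{Sm}(R)$ need not even be spatial. They embed the frame of idempotent ideals of $R$ in $\operatorname{Sm}(R)$, and give rings for which this subframe is large but has only one point. Their main theorems do not determine $\operatorname{Spc}^s(R)$.
- Aoki [A2] realized every frame as the smashing frame of a category of sheaves. These categories are rigid for compact Hausdorff spaces, but not in general.
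- Smashing frames have been computed for special rings, such as noetherian rings [N], truncated polynomial algebras [DP] and valuation domains [BŠ, BT].

### New results

A point of a space $Y$ is *focal* if its only neighbourhood is $Y$. Write $X^+=X\sqcup\{\infty\}$ for the space whose open sets are those of $X$ together with $X^+$.

**Theorem A.** For every $\omega_1$-spectral space $X$ there is an ordinary commutative local $\mathbb F_2$-algebra $\Lambda$ of Krull dimension zero with
$$\operatorname{Spc}^s(\Lambda)\cong X^+ .$$
If $X$ is Polish, $\Lambda$ can be taken countable.

**Theorem B.** A space with a focal point is the smashing spectrum of a rigid category if and only if it is $\omega_1$-spectral.

The "only if" part is the theorem of Liang and Zou. The converse is a local analogue of Hochster's characterization of Zariski spectra.

**Corollary C.**

1. The following three classes coincide: open subspaces of smashing spectra of commutative rings, open subspaces of smashing spectra of rigid categories, and open subspaces of $\omega_1$-spectral spaces.
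2. A second countable space is the smashing spectrum of a zero-dimensional local ring if and only if it is sober and has a focal point.
3. There is a countable ring whose smashing spectrum and Balmer spectrum are both a single point, and for which the telescope conjecture fails.

Balchin and Stevenson [BS, Theorem A] showed that, for spatial smashing frames, the telescope conjecture holds exactly when the comparison map to the dual Balmer spectrum is a homeomorphism. By (3), spatiality cannot be dropped there.

For the frames themselves, $\omega_1$-coherence is not the only restriction.

**Theorem D.** Let $\mathcal T$ be rigidly-compactly generated. If an interval in $\operatorname{Sm}(\mathcal T)$ is isomorphic to the frame of open sets of a metrizable space $X$, then $X$ is locally compact.

For example, take $X=\mathbb Q$. Then $X^+$ is the smashing spectrum of a ring, and every rigidly-compactly generated category with this smashing spectrum has a non-spatial smashing frame.

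We do not characterize smashing spectra that have no focal point.

**Method.** An $\omega_1$-spectral space is cut out of the prime spectrum of a polynomial ring by conditions "if $g\in\mathfrak q$, then some $h_n\in\mathfrak q$". For each condition we build an algebra that destroys the points where the condition fails and changes nothing where it holds (§4). The main work is to show that an infinite tensor product of these algebras has no extra points or open sets (§§3, 5, 6). We then replace the resulting derived ring by an ordinary one (§7). As in [BH], points disappear because of nil idempotent ideals.

## 2. Conventions

Put $k=\mathbb F_2$. In the constructions below, *ring* means $\mathbb E_\infty$-algebra over $k$, and ordinary commutative rings are called *discrete*. Tensor products are derived.

We use the following standard facts [BF, BKS, A1].

Elements of $\operatorname{Sm}(R)$ are *coidempotents*: maps $e\to R$ whose cofibre $R/e$ satisfies $e\otimes R/e=0$. The cofibre is then an idempotent $R$-algebra, and
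$$e\le e'\iff e\otimes R/e'=0,\qquad e\wedge e'=e\otimes e',\qquad R/\textstyle\bigvee e_i=\bigotimes R/e_i .$$
Directed joins are filtered colimits. A ring map $\varphi:R\to C$ induces a frame map $\varphi^*=C\otimes_R-$. We say that $e$ *vanishes on* $C$ if $\varphi^*e=0$. The interval $[e,1]$ is $\operatorname{Sm}(R/e)$, and $[0,e]$ is the frame of coidempotents of the category $e\otimes D(R)$.

Points are prime elements $p$, and the open sets are $U(e)=\{p: e\not\le p\}$. The set $U(e)$ is the space of points of $[0,e]$, and its complement is $\operatorname{Spc}^s(R/e)$. The same facts hold for general $\mathcal T$.

**Koszul quotients.** Let $g$ be an element of a discrete ring mapping to $R$. Put
$$R/\!/g=R\otimes_{k[x]}k\quad(x\mapsto g),\qquad [g]=\operatorname{fib}(R\to R[g^{-1}])\in\operatorname{Sm}(R).$$
Koszul quotients by families are tensor products of these. For an $R$-module $M$,
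$$M\otimes R/\!/g=0\iff M\otimes[g]=0,\tag{2.1}$$
since both say that $g$ acts invertibly on $M$. Also $[gh]=[g]\vee[h]$ and $[g]\wedge[h]\le[g+h]$.

**Root sequences.** Suppose $a_0,a_1,\ldots\in\pi_0R$ satisfy $a_n=b_na_{n+1}$, where $b_n$ is a unit times $a_{n+1}$. The $a_n$ define a map
$$\alpha=\operatorname{colim}\big(R\xrightarrow{b_0}R\xrightarrow{b_1}\cdots\big)\longrightarrow R .$$
This is a coidempotent. Indeed, its cofibre is $Q=\operatorname{colim}_r\operatorname{cofib}(a_r)$. For $r\ge n+2$ the element $b_n$ is a multiple of $a_r^2$, so it kills $\pi_*\operatorname{cofib}(a_r)$. Hence every $b_n$ kills $\pi_*Q$, and $\alpha\otimes Q=0$.

If $\alpha=0$, then $a_0=0$. If all $a_n$ kill $\pi_*M$, then $\alpha\otimes M=0$.

The basic example comes from Keller [Ke]. Put
$$V=k[t^{1/2^\infty}],\qquad t_n=t^{1/2^n},\qquad \mathfrak m=(t_0,t_1,\dots),\qquad W=V/(t).$$
The ideal $\mathfrak m$ is flat, and it is the coidempotent of the root sequence $(t_n)$. For every $V$-algebra $R$ we write $\mu=\mathfrak m\otimes_VR\in\operatorname{Sm}(R)$.

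## 3. Descent of smashing ideals

For $e\in\operatorname{Sm}(R)$, let $J(e)$ be the class of maps $c\to c'$ of perfect modules that factor through $e\otimes c'$. The first lemma goes back to Krause [Kr].

**Lemma 3.1.** We have $e\otimes M=0$ if and only if $\pi_0(f\otimes M)=0$ for all $f\in J(e)$. Moreover, $e$ vanishes on an $R$-algebra $C$ if and only if every $f\in J(e)$ becomes null over $C$.

*Proof.* Both "only if" statements are clear. For the converses, write $e$ as a filtered colimit of perfect modules $c_i$. The equivalence $e\otimes e\otimes M\to e\otimes M$ is the colimit of the maps $c_i\otimes c_i\otimes M\to c_i\otimes M$. These are zero on $\pi_*$ by hypothesis, since $J(e)$ is closed under shifts. ∎

**Lemma 3.2.** Let $R=\operatorname{colim}R_i$ be a filtered colimit of rings, $\varphi:R\to C$ a ring map, and $e\in\operatorname{Sm}(R)$. Suppose that for each $i$ there is a map $\psi_i:R\to C$ that agrees with $\varphi$ on $R_i$ and satisfies $\psi_i^*e=0$. Then $\varphi^*e=0$.

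*Proof.* Each $f\in J(e)$ is defined over some $R_i$, so $\varphi^*f\simeq\psi_i^*f$ is null. ∎

**Definition.** An $A$-algebra $B$ is

- *thin* if base change along the multiplication $B\otimes_AB\to B$ is conservative;
- *inert* if it is a tensor product of a possibly infinite family of thin $A$-algebras;
- *admissible* if it is a filtered colimit of $A$-algebras $B_i$, each perfect as an $A$-module, such that every transition map $B_i\to B_j$ has a $B_i$-linear retraction.

All three properties are stable under base change in $A$. Finite tensor products of thin algebras are thin.

**Lemma 3.3.** Let $A$ be discrete and $B$ a connective $A$-algebra that is perfect as a module. If $\pi_0B$ is generated as an $A$-algebra by finitely many nilpotent elements, then $B$ is thin.

*Proof.* The ring $C=B\otimes_AB$ is connective and bounded, and $\pi_0C\to\pi_0B$ is surjective with nilpotent kernel. So $C$ has a finite filtration whose quotients are shifts of $\pi_0B$-modules. Hence $M\otimes_CB=0$ implies $M\otimes_C\pi_0B=0$, which implies $M=0$. ∎

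The next lemma and Corollary 3.6 are relative forms of the telescope theorem for truncated polynomial algebras [DP]. See also [H].

**Lemma 3.4.** If $R$ is inert over $A$, any two $A$-algebra maps $\varphi,\psi:R\to C$ induce the same map on $\operatorname{Sm}$. In particular, $e\otimes_AR/e=0$ for all $e\in\operatorname{Sm}(R)$.

*Proof.* By symmetry, and after replacing $C$ by $C/\psi^*e$, it suffices to show that $\psi^*e=0$ implies $\varphi^*e=0$.

Write $R=\bigotimes B_i$ with each $B_i$ thin. For a finite set $F$ of indices, let $\psi_F$ be $\varphi$ on $B_F=\bigotimes_{i\in F}B_i$ and $\psi$ on the other factors. Then $\psi_F$ and $\psi$ become homotopic after the conservative base change
$$C\to C\otimes_{B_F\otimes_AB_F}B_F .$$
So $\psi_F^*e=0$, and Lemma 3.2 applies.

For the last claim, use the two evident maps $R\to R\otimes_AR/e$. ∎

**Lemma 3.5.** Let $\iota:A\to R$ be admissible and $e\in\operatorname{Sm}(R)$. There is $e_\flat\in\operatorname{Sm}(A)$ such that, for all $A$-modules $M$,
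$$e\otimes_AM=0\iff e_\flat\otimes_AM=0 .$$
It satisfies $e\le\iota^*e_\flat$.

*Proof.* Let $\mathcal N=\{M:e\otimes_AM=0\}$. This is a presentable localizing subcategory of $D(A)$. Write $R=\operatorname{colim}R_i$ as in the definition of admissibility.

We claim that $M\in\mathcal N$ if and only if $\pi_0(f\otimes_AM)=0$ for all $i$ and all maps $f:c\to c'$ of perfect $R_i$-modules with $R\otimes_{R_i}f\in J(e)$. The "if" part follows from Lemma 3.1 by passing to the colimit. The "only if" part follows from Lemma 3.1 because
$$\pi_0(c'\otimes_AM)\to\pi_0(R\otimes_{R_i}c'\otimes_AM)$$
is a filtered colimit of split injections.

Since $c$ and $c'$ are perfect over $A$, the claim shows that $\mathcal N$ is closed under products. So its inclusion has a left adjoint $L$. Put $e_\flat=\operatorname{fib}(A\to LA)$, which lies in the left orthogonal ${}^\perp\mathcal N$.

Localizing subcategories of $D(A)$ are tensor ideals. So for every $M$ we have $e_\flat\otimes M\in{}^\perp\mathcal N$ and $LA\otimes M\in\mathcal N$. It follows that $M\in\mathcal N$ if and only if $e_\flat\otimes M=0$. Taking $M=LA$ shows that $e_\flat$ is a coidempotent. Finally $e\otimes_ALA=0$, which says $e\le\iota^*e_\flat$. ∎

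**Corollary 3.6.** If $\iota:A\to R$ is admissible and inert, then $\iota^*:\operatorname{Sm}(A)\to\operatorname{Sm}(R)$ is surjective. This applies to $A\to A/\!/g$.

*Proof.* By Lemmas 3.4 and 3.5, $e_\flat\otimes_AR/e=0$. Hence $\iota^*e_\flat\le e$, and equality holds. The map $A\to A/\!/g$ is a base change of $k[x]\to k$, which is admissible, and thin by Lemma 3.3. ∎

## 4. Imposing a condition on points

A *condition* in a discrete ring $A$ is a sequence $\gamma=(g;h_0,h_1,\dots)$ of elements of $A$.

**Proposition 4.1.** Let $A$ be a discrete $V$-algebra in which $t$ is nilpotent, and let $\gamma$ be a condition in $A$. There is an $A$-algebra $A\langle\gamma\rangle$ with the following properties.

1. It is the Koszul quotient of a discrete $A$-algebra, free of countable rank as a module, by countably many nilpotent elements.
2. It is admissible, via a system whose initial term is $A$.
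3. Let $A\to A'$ be a map of discrete rings. Suppose that $g$ is a unit in $A'$, or that $g$ and some $h_d$ are zero in $A'$. Then $A'\otimes_AA\langle\gamma\rangle$ is inert over $A'$.
4. For every $A\langle\gamma\rangle$-algebra $C$, we have
$$U(\mu)\cap U([g])\subseteq\bigcup_nU([h_n])\quad\text{in }\operatorname{Spc}^s(C).$$

*Proof.* **Construction and (1).** Put $w_n=h_0\cdots h_n$. Fix $\ell\ge0$ and a power $N\geq2$ of $2$ with $t_\ell^N=0$. Put $P_0=A$ and $a_{j,0}=t_\ell$ for $1\le j\le N$. Define
$$P_{n+1}=P_n[z_{j,n},\,a_{j,n+1}:1\le j\le N]\Big/\Big(z_{j,n}^{2^nN},\ \ a_{j,n+1}^2-w_na_{j,n}-gz_{j,n}\Big).$$
This is a finite free $P_n$-module. Since we are in characteristic $2$, induction gives $a_{j,n}^{2^nN}=0$. Put
$$\rho_n=\prod_{j=1}^Na_{j,n},\qquad B_n=P_n/\!/(\rho_1,\dots,\rho_n),\qquad B^{(\ell)}=\operatorname{colim}_nB_n .$$
Note that $\rho_0=0$. Define $A\langle\gamma\rangle=\bigotimes_\ell B^{(\ell)}$, the tensor product over $A$. Then (1) holds.

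**(2)** Each $B_n$ is perfect over $A$, so it suffices to split $B_n\to B_{n+1}$.

Modulo the $z_{j,n}$, the squarefree monomials in the $a_{j,n+1}$ form a $P_n$-basis of $P_{n+1}$. Let $\theta,\theta':P_{n+1}\to P_n$ reduce modulo the $z_{j,n}$ and then take the coefficient of $1$ and of $\rho_{n+1}$, respectively. The defining relations give
$$\theta(1)=1,\qquad\theta(\rho_{n+1}x)=w_n^N\rho_n\,\theta'(x).$$
As a $B_n$-module, $B_{n+1}$ is the cofibre of $\rho_{n+1}$ acting on the finite free module $B_n\otimes_{P_n}P_{n+1}$. Since $\rho_n=0$ in $\pi_0B_n$, the map $\theta$ extends over this cofibre. The extension is the required retraction.

**(3)** The construction commutes with base change, so assume $A'=A$.

If $g$ is a unit, eliminate $z_{j,n}=g^{-1}(a_{j,n+1}^2-w_na_{j,n})$. The remaining relation becomes $a_{j,n+1}^{2^{n+1}N}=0$. Thus
$$B^{(\ell)}\simeq\bigotimes_{n\ge1}\Big(A[a_{j,n}]_j\big/(a_{j,n}^{2^nN})_j\Big)/\!/\rho_n .$$
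If $g=h_d=0$, then $w_n=0$ for $n\ge d$. Thus
$$B^{(\ell)}\simeq B_d\otimes\bigotimes_{n\ge d}\Big(A[z_{j,n},a_{j,n+1}]_j\big/(z_{j,n}^{2^nN},a_{j,n+1}^2)_j\Big)/\!/\rho_{n+1}.$$
In both cases every factor is thin by Lemma 3.3.

**(4)** Suppose $p\in U([g])$ lies in no $U([h_n])$. Put $E=C/p$ and $E'=E/\!/g$. Then $0$ is prime in $\operatorname{Sm}(E)$, the element $[g]$ is nonzero there, and all $w_n$ are units in $E$.

By Corollary 3.6, $\operatorname{Sm}(E)\to\operatorname{Sm}(E')$ is surjective. By (2.1) and primality, only $0$ maps to $0$. Hence $0$ is prime in $\operatorname{Sm}(E')$.

Fix $\ell$. In $\pi_0E'$ we have $a_{j,n}=w_n^{-1}a_{j,n+1}^2$. These $N$ root sequences give $\alpha_1,\dots,\alpha_N\in\operatorname{Sm}(E')$. Their tensor product is a sequential colimit whose transition maps are unit multiples of $\rho_{n+1}=0$, so it is zero. By primality some $\alpha_j$ is zero, and therefore $t_\ell=a_{j,0}=0$ in $\pi_0E'$.

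This holds for every $\ell$. So $\mu$ vanishes on $E'$, and hence on $E$. That is, $p\notin U(\mu)$. ∎

## 5. The base ring

**Lemma 5.1.** For every field $K\supseteq k$, the interval $[0,\mu]$ in $\operatorname{Sm}(W\otimes_kK)$ has exactly two elements.

This can be deduced from [BŠ]. We give a direct proof.

*Proof.* Write $W_K=W\otimes_kK=V_K/(t)$, where $V_K$ is the rank one valuation ring obtained by localizing $V\otimes_kK$ at $(t_0,t_1,\dots)$. We have $\mu\ne0$ because $\mathfrak m\ne t\mathfrak m$.

Suppose $0<e<\mu$. Then $\mu\otimes e$ and $\mu\otimes W_K/e$ are both nonzero. So there are homotopy groups $M$ of $e$ and $M'$ of $W_K/e$ that are not killed by $\mathfrak m$. They contain cyclic submodules $V_K/\mathfrak a$ and $V_K/\mathfrak b$, where both ideals contain $t$ and lie in some $(t_n)$. By symmetry assume $\mathfrak a\subseteq\mathfrak b$.

Over a valuation ring $\operatorname{Tor}_1$ is left exact, so $\operatorname{Tor}_1^{V_K}(M,M')$ contains $\mathfrak a/\mathfrak a\mathfrak b$. This is nonzero, because $\mathfrak a$ and $t_n\mathfrak a$ have different infima of valuations. By the Künneth sequence, $e\otimes_{V_K}W_K/e\neq0$. But $W_K$ is thin over $V_K$ by Lemma 3.3, which contradicts Lemma 3.4. ∎

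Fix a set $I$, and put
$$O=k[y_i:i\in I],\qquad A=W\otimes_kO .$$
Identify a subset $q\subseteq I$ with the prime ideal $(y_i:i\in q)$ of $O$. Topologize the power set $\mathcal P(I)$ by the basic open sets $\{q:F\subseteq q\}$, for $F$ finite. We write $y_F$ for the family $(y_i)_{i\in F}$.

For a point $p$ of an $A$-algebra $R$, the set
$$\kappa(p)=\{h\in O:p\in U([h])\}$$
is a prime ideal of $O$, by the formulas after (2.1). Elements outside $\kappa(p)$ are units in $R/p$.

For $q\subseteq I$, put $W_q=W\otimes_kk(y_i:i\notin q)$. This is an $A$-algebra in which $y_i=0$ for $i\in q$. By Lemma 5.1, $U(\mu)\subseteq\operatorname{Spc}^s(W_q)$ is a single point. Let $\tau_q\in\operatorname{Spc}^s(A)$ be its image. Then $\kappa(\tau_q)=q$. For $e\le\mu$, we have $\tau_q\in U(e)$ if and only if $e$ does not vanish on $W_q$.

**Lemma 5.2.** If $e\in\operatorname{Sm}(A)$ vanishes on $W_q$, then it vanishes on the localization $W\otimes_kO_q$.

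*Proof.* Let $f\in J(e)$. It is defined over $W'[y_F]$, for some finite $F\subseteq I$ and some subring $W'=k[t_n]/(t)$ of $W$. Let $H$ be the noetherian local ring $W'\otimes_kk[y_F]_{(y_{F\cap q})}$, and let $\mathfrak a=(y_{F\cap q})$.

Make $A_r=W_q[y_{F\cap q}]/\mathfrak a^r$ an $A$-algebra by sending the other variables in $q$ to zero. The surjection $A_r\to W_q$ has nilpotent kernel, so base change along it is conservative. Hence $e$ vanishes on $A_r$, and $f$ is null over $A_r$. Since $A_r$ is faithfully flat over $H/\mathfrak a^r$, the map $f$ is null over $H/\mathfrak a^r$ for every $r$.

Represent $f$ by a cycle in a finite complex of finite free $H$-modules. Its class in the finitely generated module of chains modulo boundaries lies in $\mathfrak a^r$ times that module, for all $r$. By Krull's intersection theorem, $f$ is null over $H$, and hence over $W\otimes_kO_q$. Now apply Lemma 3.1. ∎

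**Proposition 5.3.** The point $\tau_q$ is the only $p\in U(\mu)\subseteq\operatorname{Spc}^s(A)$ with $\kappa(p)=q$. The map $q\mapsto\tau_q$ is a topological embedding of $\mathcal P(I)$.

*Proof.* **Uniqueness.** Let $p$ be such a point, and put $E=A/p$. The element $\tau_q\wedge\mu$ vanishes on $W_q$. By Lemma 5.2 it vanishes on $E$. Since $\mu\not\le p$, we get $\tau_q\le p$.

For the reverse inequality, extend $A\to E$ to a map $\varphi$ from the localization $A^q=W_q[y_i:i\in q]$. Let $p'$ be the image of $p$ in $\operatorname{Sm}(A^q)$. For finite $G\subseteq q$, let $\sigma_G$ be the endomorphism of $A^q$ that sets $y_G=0$.

The maps $\varphi\sigma_G$ and $\varphi$ agree after composition with $E\to E/\!/y_G$. By (2.1),
$$(\varphi\sigma_G)^*p'\wedge\bigwedge_{i\in G}[y_i]=0\quad\text{in }\operatorname{Sm}(E).$$
Here $0$ is prime and each $[y_i]$ is nonzero, so $(\varphi\sigma_G)^*p'=0$.

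Let $\sigma$ set all the variables in $q$ to zero. It agrees with $\sigma_G$ on $W_q[y_G]$, so Lemma 3.2 gives $(\varphi\sigma)^*p'=0$. The map $\varphi\sigma$ factors through $W_q$, and $\mu$ does not vanish on $E$. So the image of $p$ in $\operatorname{Sm}(W_q)$ is not $\ge\mu$. This says $p\le\tau_q$.

**Topology.** Let $e\le\mu$ and $\tau_q\in U(e)$. Choose $f\in J(e)$ that is not null over $W_q$. It is defined over $W[y_F]$ for some finite $F$. Put $q_0=F\cap q$. Both $W_q$ and $W_{q_0}$ are faithfully flat over $W\otimes_kk(y_{F\setminus q})$, so $f$ is not null over $W_{q_0}$.

If $q'\supseteq q_0$, then $A\to W_{q_0}$ factors through $W\otimes_kO_{q'}$. By Lemma 5.2, $e$ does not vanish on $W_{q'}$. So $q\mapsto\tau_q$ is continuous. It is an embedding because $\tau_q\in U([y_i])$ if and only if $i\in q$. ∎

## 6. A derived ring with prescribed points

Let $X$ be the space of points of an $\omega_1$-coherent frame, and let $I$ be the set of $\omega_1$-compact elements. A point is the same as a subset $q\subseteq I$ with three properties:

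- $1\in q$;
- $q$ is closed under binary meets;
- if $a\in q$ lies below a countable join $\bigvee a_n$ of elements of $I$, then some $a_n\in q$.

Thus $X$ is a subspace of $\mathcal P(I)$ cut out by implications
$$F\subseteq q\ \Longrightarrow\ F_n\subseteq q\text{ for some }n.\tag{6.1}$$
Here $F$ and the $F_n$ are finite, and $n$ runs over a countable, possibly empty, set. From now on we use only such a presentation of $X$.

Say that a prime $\mathfrak q\subset O$ *satisfies* the condition $(g;h_0,h_1,\dots)$ if $g\in\mathfrak q$ implies that some $h_n\in\mathfrak q$. Let $\Gamma$ consist of the following conditions, with finite lists padded by $1$.

- For each nonzero $g\in O$, the condition in which the $h_n$ are the monomials of $g$.
- For each implication (6.1), the condition with $g=\sum_{i\in F}y_i$ and $h_n=\sum_{i\in F_n}y_i$.

By induction on the number of monomials, a prime satisfies the first family if and only if it is generated by monomials, hence by variables. So the primes satisfying all of $\Gamma$ are exactly the elements of $X$. Put
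$$R=\bigotimes_{\gamma\in\Gamma}A\langle\gamma\rangle ,$$
the tensor product over $A$. By Proposition 4.1(2), $\iota:A\to R$ is admissible, and $R\otimes_A-$ is conservative.

**Theorem 6.1.** The map $\kappa$ is a homeomorphism from $U(\mu)\subseteq\operatorname{Spc}^s(R)$ onto $X$.

*Proof.* **Step 1: the image lies in $X$.** This is Proposition 4.1(4).

**Step 2: for every $p\in U(\mu)$ we have $p\otimes_AR/p=0$.** Put $q=\kappa(p)\in X$. Fix a finite set $\Delta\subseteq\Gamma$, and write $R=R_\Delta\otimes_AR^\Delta$, where $R_\Delta$ is the product of the factors indexed by $\Delta$.

Let $j_1,j_2:R\to C=R\otimes_AR$ be the two inclusions. Let $\chi_\Delta:R\to C$ be $j_1$ on $R_\Delta$ and $j_2$ on $R^\Delta$. Regard $C$ as an $R$-algebra through $j_2$. It is admissible over $R$ by base change.

Since $q$ satisfies the conditions in $\Delta$, there is a finite $G\subseteq q$ such that
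$$A'=W\otimes_kO_q/(y_G)$$
meets the hypothesis of Proposition 4.1(3) for every $\gamma\in\Delta$. Then $R\otimes_AA'$ is inert over $R^\Delta\otimes_AA'$. By Lemma 3.4, $\chi_\Delta^*p$ and $j_2^*p$ have the same image in $\operatorname{Sm}(C\otimes_AA')$. We also have $(R/p)\otimes_AA'=(R/p)/\!/y_G$. It follows that
$$\chi_\Delta^*p\otimes_R\big((R/p)/\!/y_G\big)=0 .$$

Apply Lemma 3.5 to $j_2$, and put $v=(\chi_\Delta^*p)_\flat\in\operatorname{Sm}(R)$. By the last equation and (2.1),
$$v\wedge\bigwedge_{i\in G}[y_i]\le p .$$
None of these $[y_i]$ is $\le p$, and $p$ is prime. So $v\le p$. By the defining property of $v$, this gives $\chi_\Delta^*p\otimes_RR/p=0$.

Thus, for every $\Delta$, the map $R\to R\otimes_AR/p$ induced by $\chi_\Delta$ sends $p$ to $0$. It agrees on $R_\Delta$ with the map induced by $j_1$. By Lemma 3.2 the latter map also sends $p$ to $0$, which is the claim.

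**Step 3: $U(\mu)\to\operatorname{Spc}^s(A)$ is an embedding.** Let $e\in\operatorname{Sm}(R)$, with $e_\flat\in\operatorname{Sm}(A)$ as in Lemma 3.5, and let $p\in U(\mu)$. If $e\le p$, then $e\otimes_AR/p=0$ by Step 2. So $e_\flat\otimes_AR/p=0$, which means $\iota^*e_\flat\le p$. Conversely, $\iota^*e_\flat\le p$ implies $e\le p$. Hence
$$U(e)\cap U(\mu)=U(\iota^*e_\flat)\cap U(\mu).$$
So every open set of the $T_0$ space $U(\mu)$ is pulled back from $\operatorname{Spc}^s(A)$, and the map is an embedding. By Step 1 and Proposition 5.3, $\kappa$ embeds $U(\mu)$ in $X$.

**Step 4: surjectivity.** Let $q\in X$. By Proposition 4.1(3), the admissible $W_q$-algebra $R\otimes_AW_q$ is inert. The map
$$\operatorname{Sm}(W_q)\to\operatorname{Sm}(R\otimes_AW_q)$$
is surjective by Corollary 3.6, and injective by conservativity. So $\tau_q$ lifts to a point of $R$. ∎

## 7. Passing to an ordinary local ring

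We use the construction $D\mapsto D_{!!}$ of Gabber and Ramero [GR]. Let $S\to D$ be a map of discrete $V$-algebras. Let $S^D$ be the ordinary pushout of $S$-modules
$$S\longleftarrow\mathfrak m\otimes_VS\longrightarrow\mathfrak m\otimes_VD .$$
It is a discrete $S$-algebra. Indeed, $\mathfrak m\otimes_VD$ is a non-unital $S$-algebra, and $S^D$ is the quotient of its unitalization $S\oplus(\mathfrak m\otimes_VD)$ by the ideal spanned by the elements $(xa,-x\otimes a)$, for $x\in\mathfrak m$ and $a\in S$. There is a natural ring map $S^D\to D$.

**Lemma 7.1.** The map $S^D\to D$ identifies the open sets $U(\mu)$ of the two smashing spectra. If $S\to D$ is injective, then $S/\mu\to S^D/\mu$ is an equivalence.

*Proof.* The module $\mathfrak m$ is flat and $\mathfrak m\otimes_V\mathfrak m=\mathfrak m$. So $\mathfrak m\otimes_VS^D\to\mathfrak m\otimes_VD$ is an isomorphism. Base change and restriction are therefore inverse equivalences between the modules $M$ with $\mu\otimes M\simeq M$ over the two rings. Base change is symmetric monoidal, so it identifies the two intervals $[0,\mu]$.

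If $S\to D$ is injective, then $S\to S^D$ is injective with cokernel $\mathfrak m\otimes_V(D/S)$. This cokernel is killed by $k\otimes_V-$. ∎

**Lemma 7.2.** Let $S$ be a discrete $V$-algebra in which $t$ is nilpotent. There is a discrete $S$-algebra $S'$ such that $S/\mu\to S'/\mu$ is an equivalence and $U(\mu)=\varnothing$ in $\operatorname{Spc}^s(S')$.

*Proof.* Let $\gamma=(0;1,1,\dots)$ and $D=\pi_0S\langle\gamma\rangle$. By Proposition 4.1(2), $S\to D$ is injective. By Proposition 4.1(4), $U(\mu)=\varnothing$ in $\operatorname{Spc}^s(D)$. Take $S'=S^D$ and apply Lemma 7.1. ∎

**Proposition 7.3.** Let $R=P/\!/(\rho_\lambda)_\lambda$, where $P$ is discrete and each $\rho_\lambda$ is nilpotent. There is a discrete $P$-algebra $S$ and a $P$-algebra map $S\to R$ that induces a homeomorphism of smashing spectra.

*Proof.* Let $S_0=P\otimes_{k[x_\lambda]_\lambda}k[x_\lambda^{1/2^\infty}]_\lambda$, where $x_\lambda\mapsto\rho_\lambda$. This ring is free over $P$, hence discrete. Each $\lambda$ gives it a $V$-algebra structure with $t_n\mapsto x_\lambda^{1/2^n}$. Let $\mu_\lambda$ be the corresponding element $\mu$. Then
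$$S_0\big/\textstyle\bigvee_\lambda\mu_\lambda\simeq P\otimes_{k[x_\lambda]_\lambda}k=R .$$

Index the $\lambda$ by an ordinal. Define $S_{\lambda+1}=(S_\lambda)'$ by Lemma 7.2, using the $\lambda$-th $V$-algebra structure, and take colimits at limit stages. Let $S$ be the final ring.

No step changes the base change to $R$, because $R$ is an algebra over each $S_0/\mu_\lambda$. Hence $S/\bigvee\mu_\lambda\simeq R$. Each $U(\mu_\lambda)$ is empty in $\operatorname{Spc}^s(S)$, because it is empty in $\operatorname{Spc}^s(S_{\lambda+1})$. So the closed subspace $\operatorname{Spc}^s(R)$ is all of $\operatorname{Spc}^s(S)$. ∎

### Proof of Theorem A

By Proposition 4.1(1), Proposition 7.3 applies to the ring $R$ of Theorem 6.1. It gives a discrete $W$-algebra $S$ with $U(\mu)\cong X$, where $\mu$ again refers to the original element $t$.

Put $\Lambda=V^S$. It contains $\mathfrak m\otimes_VS$ as an ideal with quotient $k$. This ideal is nil: for large $r$ we have $x^r\in t\mathfrak m$, and so $(x\otimes a)^r=x^r\otimes a^r=0$ because $tS=0$. Thus $\Lambda$ is local of dimension zero.

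By Lemma 7.1, $U(\mu)\cong X$ in $\operatorname{Spc}^s(\Lambda)$. Also $\Lambda/\mu=k\otimes_V\Lambda\simeq k$, so the complement of $U(\mu)$ is a single point $\infty$.

Suppose $\infty\in U(e)$. Then $e\vee\mu=1$, so $\mathfrak m\otimes_V\Lambda/e\simeq\Lambda/e$. Hence $1$ lies in the nil ideal $\mathfrak m\cdot\pi_0(\Lambda/e)$, and $e=1$. So $\infty$ is focal, and $\operatorname{Spc}^s(\Lambda)\cong X^+$.

Finally, every Polish space is homeomorphic to a $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ [dB]. This means a countable intersection of sets $U^c\cup U'$ with $U,U'$ open. Such a subspace is cut out by countably many implications (6.1). With this presentation, $\Gamma$ and all the discrete rings above are countable. ∎

### Proof of Corollary C

(1) Combine Theorem A with [LZ, Theorem 4].

(2) A second countable sober space with a focal point has the form $X^+$, with $X$ second countable and sober. So Theorem A realizes it.

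Conversely, smashing spectra are sober. Let $\Lambda$ be a zero-dimensional local ring with residue field $K$, and suppose $(\Lambda/e)\otimes_\Lambda K=0$. This ring is the filtered colimit of the rings $(\Lambda/e)\otimes_\Lambda\Lambda/\mathfrak a$ over finitely generated proper ideals $\mathfrak a$, so one of these is zero. Since $\mathfrak a$ is nilpotent, $\Lambda/e=0$. Thus the point defined by $K$ is focal.

(3) Take $X=\varnothing$. The element $\mu$ is nonzero over $A$, hence over $R$ by conservativity, and hence over $\Lambda$, which maps to $R$. Also $\mu\ne1$. Since $\operatorname{Spec}\Lambda$ is a point, Thomason's classification [T] shows that the only compactly generated localizing ideals of $D(\Lambda)$ are $0$ and $D(\Lambda)$. So $\mu$ is not compactly generated. ∎

## 8. Proof of Theorem B

Necessity is [LZ, Theorem 4]. For sufficiency we use a $k$-linear version of Efimov's one-point rigidification [E], and the following criterion.

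Call a map $x\to y$ *trace-class* if it is the composite $x\to x\otimes d\otimes y\to y$ induced by some maps $\mathbf 1\to d\otimes y$ and $x\otimes d\to\mathbf 1$. A presentably symmetric monoidal stable category is rigid if and only if its unit is compact and it is generated under colimits by sequential colimits along trace-class maps ([R, Corollary 4.57]; see also [E, §1]).

Let $Y$ be $\omega_1$-spectral with focal point $y_0$. Then $Y=Z^+$, where $Z=Y\setminus\{y_0\}$. Let $\Lambda$ be the ring constructed in §7 with $\operatorname{Spc}^s(\Lambda)=Y^+$. Choose $u\le\mu$ with $U(u)=Z$. Form the pullback of symmetric monoidal categories
$$\mathcal T=D(\Lambda)\times_{D(\Lambda/u)}D(k).$$

**The spectrum.** The object $\tilde u=(u,0)$ is a coidempotent of $\mathcal T$. The category $\tilde u\otimes\mathcal T$ is $\mathcal E=u\otimes D(\Lambda)$, and the category of $\mathbf 1/\tilde u$-modules is $D(k)$. So $\operatorname{Spc}^s(\mathcal T)$ consists of the open set $Z$ and one further point.

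Suppose that point lies in $U(e)$, where $e=(e_1,e_2)$. Then $e\vee\tilde u=1$, so $e_2=1$ and $e_1\vee\mu=1$. As shown in §7, this forces $e_1=1$. So the point is focal, and $\operatorname{Spc}^s(\mathcal T)\cong Y$.

**Rigidity.** The mapping spectrum from the unit to $(M,M')$ is $M\times_{M\otimes\Lambda/u}M'$. This preserves colimits, so the unit is compact. As a localizing category, $\mathcal T$ is generated by $\mathbf 1$ and $\mathcal E$. The identity of $\mathbf 1$ is trace-class, so it remains to find suitable generators of $\mathcal E$.

Let $M\in\mathcal E$, and let $c_0\to M$ be a map from a perfect $\Lambda$-module. Write $M$ as a filtered colimit of perfect modules. Since $M\otimes\Lambda/u=0$, we can choose perfect modules $c_0\to c_1\to\cdots$ over $M$ such that each $c_n\to c_{n+1}\otimes\Lambda/u$ is null. Then $c_0\to M$ factors through
$$\operatorname{colim}c_n\simeq\operatorname{colim}(u\otimes c_n)\in\mathcal E .$$
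Hence objects of this form generate $\mathcal E$.

The map $\Lambda\to c_n^\vee\otimes c_{n+1}$ adjoint to $c_n\to c_{n+1}$ lifts to $u\otimes c_n^\vee\otimes c_{n+1}$. So in $\mathcal T$ we have maps
$$\mathbf 1\to(u\otimes c_n^\vee)\otimes(u\otimes c_{n+1}),\qquad(u\otimes c_n)\otimes(u\otimes c_n^\vee)\to\tilde u\to\mathbf 1 .$$
They exhibit $u\otimes c_n\to u\otimes c_{n+1}$ as trace-class in $\mathcal T$. So $\mathcal T$ is rigid. ∎

## 9. Proof of Theorem D

Let the interval be $[a,b]$. Replacing $\mathcal T$ by the category of $\mathbf 1/a$-modules, we may assume $a=0$. Write $e_G$ for the coidempotent corresponding to an open set $G\subseteq X$. For any map $c\to\mathbf 1$, write $\mathbf 1/c$ for its cofibre.

We use the following observation.

$(*)$ *If a coidempotent $v$ is a filtered colimit of compact objects $c_i$, and each $c_i\to\mathbf 1$ lifts to a coidempotent $e$, then $v\le e$.*

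Indeed, the equivalence $v\otimes v\otimes\mathbf 1/e\to v\otimes\mathbf 1/e$ is then a filtered colimit of null maps. So it kills all maps from compact objects, and $v\otimes\mathbf 1/e=0$.

Fix a metric on $X$, and suppose that $x\in X$ has no compact neighbourhood. By $(*)$ there is a map $c_0\to\mathbf 1$ from a compact object that lifts to $e_X$ but not to $e_{X\setminus\{x\}}$.

We construct points $x_n\neq x$ and compact objects $c_0\to c_1\to\cdots$ over $\mathbf 1$, such that $c_n\to\mathbf 1$ lifts to $e_{G_n}$, where $G_n=X\setminus\{x_1,\dots,x_n\}$.

Suppose $c_n$ is given. The closed ball of radius $1/(n+1)$ around $x$ is not compact. So it contains distinct points $z_1,z_2,\ldots$, all different from $x$, with no accumulation point in $X$. The open sets $G_n\setminus\{z_j:j\ge r\}$ increase to $G_n$. By compactness, $c_n\to\mathbf 1$ lifts to the coidempotent of one of them. For this $r$ put $x_{n+1}=z_r$. We obtain a lift $c_n\to e_{G_{n+1}}$.

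Write $e_{G_{n+1}}$ as a filtered colimit of compact objects $c$ under $c_n$. The colimit of the objects $c\otimes\mathbf 1/c$ is zero. So we can choose $c_{n+1}$ among the $c$ such that
$$c_n\otimes\mathbf 1/c_n\to c_{n+1}\otimes\mathbf 1/c_{n+1}$$
is null. This completes the construction.

Put $v=\operatorname{colim}c_n$. Then $v\otimes\mathbf 1/v=0$, so $v$ is a coidempotent. By $(*)$, $v\le e_{G_n}$ for every $n$. Thus $v=e_G$ for an open set $G$ containing none of the $x_n$. Since $x_n\to x$, we have $x\notin G$. But $c_0\to\mathbf 1$ lifts to $v$, and hence to $e_{X\setminus\{x\}}$. This contradicts the choice of $c_0$. ∎
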